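# An elementary proof that coloring and path partition are FPT in modular-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský, Lampis and Ordyniak showed that Coloring, Partition into Paths, Hamiltonian Path and Hamiltonian Cycle are fixed-parameter tractable (FPT) parameterized by modular-width. We give one short proof for all four problems. Its tools are division by two and the reversal of a segment of a walk. It cites nothing except the computation of the modular decomposition. The running time is O(n+m) + k^{O(k)} n log² n for modular-width k. For Coloring, this dependence on k is optimal under the Exponential Time Hypothesis (ETH).

## 1. Introduction

Graphs are finite, simple and nonempty. We write |G| for the number of vertices of G and χ(G) for its chromatic number. We write ham(G) for the least number of vertex-disjoint paths covering G, where a single vertex counts as a path.

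Let Q be a graph on {1,…,q}. The *substitution* Q(G₁,…,G_q) is the disjoint union of G₁,…,G_q together with all edges between G_i and G_j whenever ij ∈ E(Q). For k ≥ 2, a graph has *modular-width* at most k if it can be built from single vertices by substitutions with 2 ≤ q ≤ k. Disjoint union and complete join are the cases q = 2.

We use one standard fact, as the earlier proofs do: such an expression, with the least possible k ≥ 2, can be computed in linear time [16, 18]. It contains fewer than |G| substitutions.

**Theorem.** Let G have n vertices, m edges and modular-width at most k, where k ≥ 2. One can compute χ(G) and ham(G), and decide whether G has a Hamiltonian path and whether it has a Hamiltonian cycle, in deterministic time

$$O(n+m)+k^{O(k)}\,n\log^2 n .$$

Times are measured on the usual word RAM. The Theorem contains both main results of Gajarský, Lampis and Ordyniak [9, Theorems 6 and 7]. Statement numbers refer to arXiv versions throughout.

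### Previous proofs

**Paths and cycles.** The proof in [9] writes an integer linear program (ILP) for each substitution. The ILP has two variables per edge of Q, conservation constraints, and a connectivity constraint for every cut. It is solved by Lenstra's algorithm [15], in a later improved form, and Euler's theorem turns the solution into a cycle. The worst-case dependence on k is k^{O(k²)}. This approach was extended to digraphs [17], and the formulation remains in use [10].

The closely related many-visits travelling salesman problem has combinatorial algorithms [4, 1], including single-exponential ones [1]. They enumerate connected spanning structures, complete them by a flow computation, and again apply Euler's theorem.

**Coloring.** The standard proof uses an ILP with one variable per independent set of Q. It was given for neighborhood diversity by Lampis [14] and carries over to modular-width, as noted in [8]. Koutecký [13] improved the running time by using a faster ILP algorithm. The dependence k^{O(k)} follows from the algorithms for ILPs with few constraints, which rest on the Steinitz lemma [7] or on discrepancy bounds [12].

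The coloring proof in the arXiv version of [9] is different, and it contains an error. Section 6 gives a counterexample.

### What is new

We reduce all four problems directly to one question: *does some sum of given 0/1 vectors lie in a given box?* The vectors are the independent sets of Q for coloring, and the edges of Q for paths and cycles.

- A halving recursion answers this question (Lemma 1). It replaces Lenstra's algorithm, the Steinitz lemma and the discrepancy bounds.
- One segment reversal takes care of connectivity (Lemma 4). It replaces the edge variables, the conservation and cut constraints, and Euler's theorem. No spanning trees or flows are needed.

The contribution is this unified and self-contained proof. It also improves the path bound of [9] from k^{O(k²)} to k^{O(k)}, though we do not claim that this is optimal for paths.

The ingredients have precedents. Halving underlies the automata for linear constraints [3] and recent ILP algorithms [11, 12]. The reversal is a form of the 2-opt move [5], and splitting a tour into a small connected part and a remainder goes back at least to [4]. Lemmas 2 and 3, and the passage from cycles to path partitions, are the elementary observations behind the ILPs of [14] and [9]. Section 5 uses the pigeonhole argument of Eisenbrand and Shmonin [6]. All of these are proved below in the form we need.

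Sections 2–4 are the complete proof of fixed-parameter tractability. Section 5 only sharpens the running time for coloring.

## 2. Halving a box

For A ⊆ {0,1}^d, let ⟨A⟩ be the set of all finite sums of elements of A. Repetition is allowed, and the empty sum 0 is included. For l, u ∈ ℤ^d, the *box* [l,u] is the possibly empty set {x ∈ ℤ^d : l ≤ x ≤ u}. Inequalities and rounding are coordinatewise.

**Lemma 1.** Let A ⊆ {0,1}^d, and let l, u ∈ ℤ^d have entries of absolute value at most N, where N ≥ 2. One can decide whether [l,u] meets ⟨A⟩ in time (r+2)^{O(d)} log N, where r = |A|.

*Proof.* Let S = ⟨A⟩ ∩ {0,…,r}^d. Compute S by a search from 0 that adds elements of A while staying in this cube. In any sum of elements of A, pair up equal summands. At most r summands are left over, so

$$\langle A\rangle=\{\,s+2y : s\in S,\ y\in\langle A\rangle\,\}.\tag{1}$$

Hence a box [l′,u′] meets ⟨A⟩ if and only if one of its *halves*

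$$\Big[\ \big\lceil (l'-s)/2\big\rceil,\ \big\lfloor (u'-s)/2\big\rfloor\ \Big],\qquad s\in S,$$

meets ⟨A⟩.

Start with a list containing only [l,u]. In each round, replace every box by all its halves and discard duplicates. After ⌊log₂ N⌋+1 rounds, all entries of all upper corners are at most 0. Such a box meets ⟨A⟩ if and only if it contains 0, so we can read off the answer.

It remains to bound the length of the list. After j rounds, the two corners of every box are within r+1 of l/2^j and u/2^j, respectively, in each coordinate. This holds for j = 0, and a round turns an error of at most r+1 into an error of at most

$$\frac{r+1}{2}+\frac r2+\frac12=r+1.$$

So each round ends with at most (2r+3)^{2d} boxes, and each box has at most (r+1)^d halves. ∎

## 3. One substitution

In this section H = Q(G₁,…,G_q) with q ≥ 2.

### Coloring

Let C ⊆ {0,1}^{q+1} consist of the vectors (1_I, 1), where 1_I is the indicator vector of a possibly empty independent set I of Q.

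**Lemma 2.** For every integer p ≥ 1, we have χ(H) ≤ p if and only if (χ(G₁),…,χ(G_q), p) ∈ ⟨C⟩.

*Proof.* The second condition says that Q has independent sets I₁,…,I_p such that each i lies in exactly χ(G_i) of them. Given such sets, color each G_i properly with the colors {c : i ∈ I_c}. Adjacent parts receive disjoint sets of colors, so this is a proper coloring of H.

Conversely, given a proper coloring of H with colors 1,…,p, let I_c = {i : color c appears in G_i}. These sets are independent, and each i lies in at least χ(G_i) of them. Delete its surplus occurrences. ∎

### Hamiltonian cycles

A *tour* of Q is a cyclic sequence of vertices in which every vertex occurs at least once and consecutive terms are adjacent. Its *visit vector* x records the number x_i of occurrences of each vertex i. Let T be the set of visit vectors of tours.

**Lemma 3.** If |H| ≥ 3, then H has a Hamiltonian cycle if and only if some x ∈ T satisfies ham(G_i) ≤ x_i ≤ |G_i| for all i.

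*Proof.* The graph G_i can be partitioned into exactly t paths if and only if ham(G_i) ≤ t ≤ |G_i|. Indeed, we obtain all these values by deleting edges one at a time from an optimal partition.

Given a Hamiltonian cycle, cut it at every edge joining two different parts. This partitions each G_i into paths. Listing the parts containing these paths, in cyclic order, gives the required tour.

Conversely, given such a tour, partition each G_i into x_i paths and put these paths in place of the x_i occurrences of i. Consecutive paths lie in completely joined parts, so they link up into a Hamiltonian cycle. ∎

Let e₁,…,e_q be the unit vectors, and put

$$B=T\cap\{1,\dots,q\}^q,\qquad D=\{e_i+e_j : ij\in E(Q)\}.$$

**Lemma 4.** T = {b + y : b ∈ B, y ∈ ⟨D⟩}.

*Proof.* If ij is an edge, we may replace an occurrence of i in a tour by i, j, i. This adds e_i+e_j to the visit vector, which proves "⊇".

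For "⊆", suppose a tour visits some vertex i more than q times. Two of these visits are followed by the same vertex j, and j ≠ i. So the tour has the form on the left below, where the sequences X and Y may be empty. Replace it by the sequence on the right:

$$i\ j\ X\ i\ j\ Y\quad\longrightarrow\quad i\ X^{\mathrm{rev}}\ j\ Y .$$

Since j X i is a walk, so is its reverse i X^rev j. The walk j Y i is unchanged, and every vertex still occurs. We thus obtain a tour whose visit vector is smaller by e_i+e_j. Repeat until the visit vector lies in B. ∎

**Corollary 5.** Suppose |H| ≥ 3. Given Q and all the numbers ham(G_i) and |G_i|, one can decide whether H has a Hamiltonian cycle in time q^{O(q)} log |H|.

*Proof.* First compute B by a search on the pairs (x,i) with x ∈ {0,…,q}^q and i ∈ V(Q). Start at (e₁,1), and move from (x,i) to (x+e_j, j) whenever ij ∈ E(Q). Then x ∈ B if and only if x has no zero entry and the search reaches some (x,i) with i adjacent to 1.

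Put l = (ham(G_i))_i and u = (|G_i|)_i. By Lemmas 3 and 4, H has a Hamiltonian cycle if and only if [l−b, u−b] meets ⟨D⟩ for some b ∈ B. This takes at most q^q applications of Lemma 1, each with d = q and r ≤ q². ∎

## 4. The algorithm

Compute an expression for G and process it from the leaves upward. For every graph H in the expression, record |H|, χ(H) and ham(H). For a single vertex all three equal 1. For H = Q(G₁,…,G_q) we have |H| = Σ|G_i|, and we find χ(H) and ham(H) by binary search over p ∈ {1,…,|H|}.

**Testing χ(H) ≤ p.** By Lemma 2, this is one application of Lemma 1 to the set C and a one-point box. Since |C| ≤ 2^k, it takes time 2^{O(k²)} log n.

**Testing ham(H) ≤ p.** Let E_p be the edgeless graph on p vertices, and let H_p = K₂(H,E_p) be the complete join of H and E_p. It has at least three vertices. The tours of K₂ have the visit vectors (t,t) with t ≥ 1, and ham(E_p) = |E_p| = p. So by Lemma 3, H_p has a Hamiltonian cycle if and only if ham(H) ≤ p.

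We also have H_p = Q⁺(G₁,…,G_q,E_p), where Q⁺ is Q with a new vertex adjacent to all others. Corollary 5 therefore performs the test in time k^{O(k)} log n.

Finally, G has a Hamiltonian path if and only if ham(G) = 1. If n ≤ 2, it has no Hamiltonian cycle. Otherwise we apply Corollary 5 to the last substitution in the expression.

There are O(n log n) tests in all, so **all four problems are FPT**. The Theorem is proved, except that for coloring we have 2^{O(k²)} in place of k^{O(k)}.

## 5. The sharper bound for coloring

**Lemma 6.** Lemma 1 also holds with r = 4d².

*Proof.* The choice r = |A| was needed only for identity (1). The search for S stays within the time bound because |A| ≤ 2^d. So it suffices to prove (1) for r = 4d².

Given x ∈ ⟨A⟩, write x = a₁+…+a_t+2y with all a_i ∈ A, with y ∈ ⟨A⟩, and with t as small as possible. Suppose two different subsets of the t summands have the same sum. Removing their common members leaves two disjoint subsets, not both empty, with a common sum z. Deleting both and replacing y by y+z decreases t, a contradiction.

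Hence the 2^t subset sums are distinct. They lie in {0,…,t}^d, so

$$2^t\le (t+1)^d\le (1+\sqrt t)^{2d}\le 2^{2d\sqrt t}.$$

The last step uses 1+w ≤ 2^w, valid for w = 0 and for w ≥ 1. Thus t ≤ 4d², and a₁+…+a_t ∈ S. ∎

Each coloring test has d ≤ k+1, so it now takes time k^{O(k)} log n. This completes the proof of the Theorem. ∎

## 6. The coloring bound stated in [9]

This section is not used above. Lemma 3 of [9] states a running time that would give a 2^k n^{O(1)} algorithm for coloring. We explain why we do not reproduce that bound.

Its proof relies on [9, Proposition 6]. That proposition says that χ(Q(K_{s₁},…,K_{s_q})) is the minimum, over proper colorings of Q, of the sum over color classes of the largest s_i in the class. Take Q = C₅ and all s_i = 2. The formula gives 6. But the five independent sets {i, i+2}, taken modulo 5, cover each vertex twice. So five colors suffice by Lemma 2.

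The bound cannot be recovered by another argument unless ETH fails.

**Proposition 7.** Unless ETH fails, Coloring has no 2^{o(k log k)} n^{O(1)} algorithm on graphs of modular-width at most k.

*Proof.* In List (a:b)-Coloring we are given a graph F on ν vertices with lists L(v) ⊆ {1,…,a}. We must choose b colors from each list so that adjacent vertices get disjoint sets. Bonamy et al. [2, Theorem 3] prove that, under ETH, this problem has no 2^{o(log b)·ν} algorithm. Their theorem applies in particular to instances with b = Θ(ν^{1/3}) and a = Θ(b² log b).

Given such an instance, add to F a clique c₁,…,c_a, and join c_t to v whenever t ∉ L(v). Then substitute K_b for each original vertex. In any a-coloring of the result we may rename the colors so that c_t has color t. Hence the result is a-colorable if and only if the instance has a solution.

This graph has polynomial size and modular-width at most ν+a = O(ν). The supposed algorithm would therefore solve the instance in time 2^{o(ν log ν)} = 2^{o(log b)·ν}. ∎
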